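\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\BCap}{\mathrm{BCap}}
\newcommand{\Snake}{\mathcal S}
\newcommand{\pS}{\mathbf p}
\newcommand{\Ball}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bphi}{\bar\varphi}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title[Wiener's Test for critical branching random walk]{Wiener's Test for critical branching random walk: arbitrary offspring distribution and the sharp condition on the jumps}
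\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wiener's Test for branching recurrence for every nondegenerate critical offspring distribution. For offspring distributions with finite variance or a stable tail, we find the optimal condition on the tail of the jumps and express the test by a Riesz capacity. In the finite variance case, a fourth moment of the jumps suffices and no lower moment does.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Snake_x$ be a critical branching random walk in $\Z^d$ started at $x$, with offspring distribution $\mu$ and jump distribution $\theta$, and let $g$ be the Green function of $\theta$. For $d\geq5$ and $\mu$ of finite variance, Zhu \cite{Z161} introduced the branching capacity of a finite set $A$, which satisfies
\begin{equation}\label{lim}
\PP(\Snake_x\text{ visits }A)\sim \BCap(A)\,g(-x),\qquad x\to\infty.
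\end{equation}
A set $K\subseteq\Z^d$ is called branching recurrent if the branching random walk conditioned on survival visits it infinitely often, almost surely. Write $K_n=\{a\in K:2^n\leq|a|<2^{n+1}\}$. The main theorem of \cite{Z162} states that
\begin{equation}\label{zhu}
K\text{ is branching recurrent}\iff\sum_{n}\frac{\BCap(K_n)}{2^{n(d-4)}}=\infty,
\end{equation}
provided that $\mu$ has a finite third moment and $\theta$ has finite range.

Here we remove the moment assumption on $\mu$ and determine how heavy the tail of $\theta$ may be. Our standing assumptions are only these: $\mu$ has mean one and $\mu(1)\neq1$; $\theta$ is centered, has finite variance and is not supported on a strict subgroup of $\Z^d$. In this generality $\BCap$ is defined by an averaged form of \eqref{lim}, see Section 2.3. Let $X$ have law $\theta$, let $\widetilde\mu(i)=\sum_{j>i}\mu(j)$, and put
$$
\tau(r)=r^2\,\PP(|X|>r),\qquad
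\varphi(s)=\sum_{i\geq1}\widetilde\mu(i)\big(1-(1-s)^i\big)\quad(0\leq s\leq1),
$$
with $\varphi(s)=\varphi(1)$ for $s>1$.

\begin{theorem}\label{MT}
\textup{(a)} If
\begin{equation}\label{T}
d\geq5\quad\text{and}\quad\sum_k k^{d/(d-2)}\mu(k)<\infty,
\end{equation}
then every finite set is branching transient. If \eqref{T} fails, then every nonempty set is branching recurrent.

\textup{(b)} Assume \eqref{T} and
\begin{equation}\label{S}
\sum_n4^n\varphi(\tau(2^n))<\infty.
\end{equation}
Then, for every $K\subseteq\Z^d$,
\begin{equation}\label{test}
K\text{ is branching recurrent}\iff
\sum_n4^n\varphi\left(\frac{\BCap(\{a\in K:|a|\leq2^n\})}{2^{n(d-2)}}\right)=\infty.
\end{equation}
\end{theorem}

Given \eqref{T}, condition \eqref{S} holds as soon as $\PP(|X|>r)=O(r^{-d})$, see \eqref{T2} below. For such jumps, and in particular for finite range, the theorem therefore covers every $\mu$, every $d$ and every $K$.

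If $\mu$ has finite variance, then $\varphi(s)\asymp s$ on $[0,1]$. If $\widetilde\mu(i)\asymp i^{-\alpha}$ with $1<\alpha<2$, then $\varphi(s)\asymp s^{\alpha-1}$. In these cases we can replace \eqref{S} by the best possible condition.

\begin{theorem}\label{MT2}
Assume that $\varphi(s)\asymp s^{\alpha-1}$ on $[0,1]$ for some $\alpha\in(1,2]$, and that $d>\beta:=2\alpha/(\alpha-1)$. Let
$$
q=\infty\quad\text{if }d\leq2\beta,\qquad q=\frac{(\alpha-1)(d-\beta)}{d-2\beta}\quad\text{if }d>2\beta.
$$
\textup{(a)} If
\begin{equation}\label{tail}
\big(2^{n\beta}\,\PP(|X|>2^n)\big)_{n\geq0}\in\ell^q,
\end{equation}
then, for every $K\subseteq\Z^d$,
\begin{equation}\label{test2}
K\text{ is branching recurrent}\iff\sum_n\left(\frac{\BCap(K_n)}{2^{n(d-\beta)}}\right)^{\alpha-1}=\infty.
\end{equation}
\textup{(b)} Let $\theta_0$ be any distribution on $\Z^d$ that violates \eqref{tail}. Then there are a symmetric jump distribution $\theta$, with $\theta(|x|>r)\leq\theta_0(|x|>r)$ for all $r\geq1$, and a branching recurrent set $K$ for which the series in \eqref{test2} converges.
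\end{theorem}

The next result makes the tests explicit. Suppose that $\bphi$ is an increasing bijection of $[0,\infty)$ such that, for some $\gamma\in(0,1]$,
\begin{equation}\label{D}
\bphi\asymp\varphi\text{ on }[0,1],\qquad
\lambda\bphi(s)\leq\bphi(\lambda s)\leq C\lambda^\gamma\bphi(s)\quad(0<\lambda\leq1,\ s>0).
\end{equation}
Such a function exists whenever $\mu$ is attracted to a stable law of index in $(1,2]$: then $\varphi$ is regularly varying at $0$ with positive index, and one can take $\bphi(s)=\varphi(s)\max\{1,s\}$. Define
$$
\Capa_{\bphi}(A)=\inf\Big\{\sum_xf(x)\,\bphi^{-1}(f(x)):\ f\geq0,\ \sum_y\frac{f(y)}{(1+|a-y|)^{d-2}}\geq1\ \ \forall a\in A\Big\}.
$$
This does not involve $\theta$. For $\bphi(s)=s^{\alpha-1}$ it is the discrete $(2,\frac{\alpha}{\alpha-1})$-capacity of nonlinear potential theory \cite{AH96}. For $\alpha=2$ it is comparable, by duality, to the Riesz capacity $\Capa_{d-4}(A)$, the inverse of the least energy of a probability measure on $A$ for the kernel $(1+|x-y|)^{4-d}$.

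\begin{theorem}\label{MT3}
Assume \eqref{T}, \eqref{D} and
\begin{equation}\label{W}
\sup_{r>0}\,r^2\varphi(\tau(r))<\infty.
\end{equation}
Then $\BCap(A)\asymp\Capa_{\bphi}(A)$, uniformly over finite sets $A$.
\end{theorem}

Condition \eqref{W} follows from \eqref{S}, and in the setting of Theorem \ref{MT2} it follows from \eqref{tail}. For $\alpha=2$ we have $\beta=4$ and $q>1$, which gives:

\begin{corollary}\label{cor}
Let $d\geq5$. If $\mu$ has finite variance and $\theta$ has a finite fourth moment, then \eqref{zhu} holds, and it also holds with $\Capa_{d-4}$ in place of $\BCap$. In particular, the family of branching recurrent sets is the same for all such $\mu$ and $\theta$. Both tests can fail for a $\theta$ having all moments of order less than four.
\end{corollary}

Let us compare with earlier work. For ordinary random walk, Uchiyama \cite{U98} proved that all centered walks of finite variance have the same recurrent sets. Corollary \ref{cor} is the branching analogue, and it shows that the analogue with finite variance alone is false. The exponent $\beta$ is familiar from the convergence of discrete snakes \cite{JM05,M20}. For bounded jumps and $\mu$ of finite variance, Theorem \ref{MT3} is due to Asselah, Schapira and Sousi \cite{ASS26}.

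Recurrence of points was studied in \cite{BC12,LL16,Z162}. The closest work in infinite variance is that of Aurillard \cite{A26}, who considers $\mu$ attracted to an $\alpha$-stable law, under further moment assumptions on $\theta$. He proves recurrence for $d<\beta$, complementing the transience for $d>\beta$ obtained by Le Gall and Lin \cite{LL16}. He also extends \eqref{lim}, estimates the capacity of balls, and shows that the infinite walk visits a fixed distant set $A$ with probability asymptotically proportional to $\BCap(A)^{\alpha-1}$. He leaves open the classification at $d=\beta$, the recurrence of the infinite walk for $\alpha=1$, and the comparison of $\BCap$ with a capacity of Riesz type. Theorem \ref{MT}(a) and Remark \ref{rev} settle the first two questions, and Theorem \ref{MT3} gives a comparison with a nonlinear capacity. We know of no earlier Wiener's Test for branching recurrence with infinite variance or with unbounded jumps. For a general $\mu$ we do not claim that \eqref{S} is optimal, and without \eqref{D} we have no explicit description of $\BCap$.

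The proof in \cite{Z162} estimates the probability of visiting two sets. We work instead with the semilinear equation for the probability of visiting one set. In the continuum, capacity estimates and Wiener criteria for $\Delta u=u^\alpha$ were obtained by Baras and Pierre \cite{BP84}, Dhersin and Le Gall \cite{DL97}, Labutin \cite{L03}, and Marcus and V\'eron \cite{MV08}. The subsolutions of Section 4 and the test functions of Section 8 are discrete versions of tools from that theory.

Section 2 fixes notation. Section 3 gives a recurrence criterion valid for all $\mu$ and $\theta$. Sections 4 and 5 bound the visiting probability from below and from above, and Section 6 deduces the tests. The last three sections contain a postponed estimate and the proofs of Theorems \ref{MT3} and \ref{MT2}(b).

\section{Preliminaries.}
Let $\Ball(x,r)=\{y\in\Z^d:|y-x|\leq r\}$ and $\Ball(r)=\Ball(0,r)$, where $|\cdot|$ is the Euclidean norm. Constants $C,c>0$ may depend on $d,\mu,\theta$ and $\bphi$, and any other dependence is displayed. As in \cite{Z162}, $f\preceq h$ means $f\leq Ch$, and $f\asymp h$ means $f\preceq h\preceq f$. Let $(S_k)$ be the $\theta$-walk started at $0$, and let
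$$
Pf(x)=\E f(x+X),\quad P^*f(x)=\E f(x-X),\quad g(x)=\sum_{k\geq0}\PP(S_k=x),\quad G=\sum_{k\geq0}P^k.
$$

\subsection{Snakes and visiting probabilities.}
The \textbf{infinite snake} consists of the backbone $(S_k)$ and of bushes which are independent given the backbone. The $k$-th bush is a branching random walk started at $S_k$ whose root reproduces according to $\widetilde\mu$ and whose other vertices reproduce according to $\mu$. In the \textbf{incipient infinite snake}, which is the branching random walk conditioned on survival, the root of each bush has $i$ left and $j$ right children with probability $\mu(i+j+1)$. Each half of such a bush is distributed as a bush of the infinite snake. All bushes are finite. A set is \textbf{branching recurrent} (\textbf{branching transient}) if almost surely infinitely (finitely) many vertices of the infinite snake lie in it. By Proposition \ref{general} below, the two snakes give the same notions.

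The function $\varphi$ is continuous, nondecreasing and concave, with $\varphi(0)=0$ and $\varphi(1)=\mu(0)\in(0,1)$. We use freely that
\begin{equation}\label{conc}
\varphi(s+t)\leq\varphi(s)+\varphi(t),\qquad\varphi(\Lambda s)\leq\Lambda\varphi(s)\quad(\Lambda\geq1).
\end{equation}
Let $\psi(s)=s\varphi(s)$. On $[0,1]$, the function $F(s)=s-\psi(s)=1-\sum_k\mu(k)(1-s)^k$ is increasing. For $A\subseteq\Z^d$ let $\pS_A(x)=\PP(\Snake_x\text{ visits }A)$. We write $u=\pS_A$ when the set is clear. Conditioning on the first generation gives
\begin{equation}\label{eq}
u=1\ \text{ on }A,\qquad u=F(Pu)=Pu-\psi(Pu)\ \text{ off }A.
\end{equation}
Hence $u\geq F(Pu)$ everywhere, and $(1-\mu(0))Pu\leq u\leq Pu$ off $A$. A bush of the infinite snake rooted at $x\notin A$ visits $A$ with probability $\varphi(Pu(x))$. So for both snakes and all $x$,
\begin{equation}\label{bush}
\PP(\text{a bush rooted at }x\text{ visits }A)\asymp\varphi(u(x)).
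\end{equation}

For $d\geq3$, $m\geq0$ and $0\leq i\leq n\leq\infty$, put
$$
\Phi_i^n(m)=\sum_{j=i}^n4^j\varphi(m2^{-j(d-2)}).
$$
We have $\varphi(s)\asymp\sum_i\widetilde\mu(i)\min\{1,is\}$. The sum $\sum_j4^j\min\{1,i2^{-j(d-2)}\}$ is infinite for $d=3,4$ and is of order $i^{2/(d-2)}$ for $d\geq5$. Therefore, for any $m>0$,
\begin{equation}\label{T2}
\eqref{T}\iff\Phi_0^\infty(m)<\infty.
\end{equation}

\subsection{Random walk estimates.}
There is $C_0\geq2$ such that
\begin{gather}
\PP(S_k=x)\preceq(1+k)^{-d/2},\label{up}\\
\sum_{k\leq C_0r^2}\PP(S_k=x)\succeq r^{2-d}\qquad(r\geq1,\ |x|\leq2r).\label{low}
\end{gather}
For \eqref{up} and the local central limit theorem, see \cite[Section 7]{S76}. To get \eqref{low}, apply that theorem to the lazy walk $\bar P=(I+P)/2$ and note that $\sum_{k\leq N}\bar P^k\leq2\sum_{k\leq N}P^k$.

We fix once and for all a power of two $\eps\leq1/(16d)$.

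\begin{lemma}\label{small}
For $r\geq1$, $k\geq0$ and $|x|\geq r/4$,
$$
\PP(S_k=x,\text{ none of the first $k$ steps is longer than }\eps r)\preceq r^{-d}(k/r^2)^{d/2}.
$$
\end{lemma}
\begin{proof}
One of the two halves of the path has displacement at least $r/8\geq2d\eps r$. As its steps are at most $\eps r$, it must $d$ times in succession leave a ball of radius $\eps r$ centered at the previous exit point. By Doob's inequality and the strong Markov property, this has probability $\preceq(k/r^2)^d$. Given this half, the other one has the required displacement with probability $\preceq(1+k)^{-d/2}$.
\end{proof}

\subsection{Branching capacity.}
Let $d\geq3$ and write $\langle f\rangle_R=\sum_{\Ball(R)}f\big/\sum_{\Ball(R)}g$. By \eqref{up},
\begin{equation}\label{gsum}
\sum_{x\in\Ball(y,R)}g(x)\preceq R^2\qquad(y\in\Z^d,\ R\geq1).
\end{equation}
By the central limit theorem and \eqref{up}, the left side divided by $R^2$ tends to a positive limit that does not depend on $y$. Dominated convergence and Fatou's lemma then give
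\begin{equation}\label{mass}
\lim_{R\to\infty}\langle G\kappa\rangle_R=\sum_x\kappa(x)\qquad\text{if }\kappa\in\ell^1\text{ or }\kappa\geq0.
\end{equation}
Let $A$ be finite and $\kappa=u-Pu$. By \eqref{eq}, $\kappa^+\leq\one_A$. The first moment bound $u\leq G\one_A$ gives $P^ku\to0$, so $u=G\kappa^+-G\kappa^-$. Since $u\geq0$, \eqref{mass} shows that $\kappa\in\ell^1$, and we can define
\begin{equation}\label{def}
\BCap(A):=\lim_{R\to\infty}\langle\pS_A\rangle_R=\sum_x\kappa(x).
\end{equation}
This agrees with the branching capacity of \cite{Z161,A26} whenever the latter satisfies \eqref{lim}. It is monotone, subadditive and translation invariant, and $\BCap(A)\leq|A|$.

\section{Criteria for branching recurrence.}
For $r\geq1$ and $u=\pS_A$, define
$$
W_r=\min\{1,r^2\varphi(u)\},\qquad b_A(x,r)=\min_{\Ball(x,r)}W_r,\qquad b_A(r)=b_A(0,r).
$$
For every $t>0$, the inequality $u\geq F(t\wedge Pu)$ gives
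\begin{equation}\label{exc}
u\wedge t\geq(1-\varphi(t))\,(t\wedge Pu)\geq(1-\varphi(t))\,P(u\wedge t).
\end{equation}
Let $t$ be the largest number in $(0,1]$ with $r^2\varphi(t)\leq1$. Then $W_r=r^2\varphi(u\wedge t)$. By Jensen's inequality, \eqref{exc}, \eqref{conc} and $\varphi\leq\mu(0)<1$,
\begin{equation}\label{excW}
PW_r\leq(1-\varphi(t))^{-1}W_r\leq e^{C/r^2}W_r.
\end{equation}

\begin{lemma}
Let $r,r',\Lambda\geq1$. Then
\begin{gather}
\sum_{\Ball(x,r)}u\wedge t\leq C(\Lambda)\,r^d\min_{\Ball(x,r)}u\qquad\text{if }r^2\varphi(t)\leq\Lambda;\label{wh}\\
b_A(x,r)\asymp r^{-d}\sum_{\Ball(x,r)}W_r,\qquad b_{\bigcup_iA_i}(r)\preceq\sum_ib_{A_i}(r);\label{avg}\\
b_A(y,r')\leq C(\Lambda)\,b_A(x,r)\qquad\text{if }\Lambda^{-1}\leq r'/r\leq\Lambda,\ |x-y|\leq\Lambda r.\label{comp}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{exc}, $u\geq c(\Lambda)P^k(u\wedge t)$ for $k\leq C_0r^2$. Summing over $k$ and using \eqref{low} gives \eqref{wh}. The same argument with \eqref{excW} gives the first part of \eqref{avg}. The second part follows because $W_r$ is subadditive in $A$. For \eqref{comp} take $R=2\Lambda r$. Since $\Ball(y,r')\subseteq\Ball(x,R)$ and $W_{r'}\leq W_R$, \eqref{avg} gives $b_A(y,r')\leq C(\Lambda)b_A(x,R)$. Finally $b_A(x,R)\leq4\Lambda^2b_A(x,r)$.
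\end{proof}

The next proposition uses no assumption at all on $\theta$. The covariance bound in its proof is the projection argument by which Dembo, Kagan and Shepp \cite{DKS01} found the maximal correlation of two partial sums.

\begin{prop}\label{general}
Let $K\subseteq\Z^d$ and $e_n=\E\min\{1,4^n\varphi(\pS_K(S_{4^n}))\}$. If $\sum_ne_n=\infty$, then both snakes visit $K$ infinitely often, almost surely. Otherwise both visit $K$ finitely often, almost surely.
\end{prop}
\begin{proof}
Let $u=\pS_K$, $I_n=[4^n,4^{n+1})$ and $Y_n=\min\{1,\sum_{k\in I_n}\varphi(u(S_k))\}$. Condition on the backbone. By \eqref{bush} and the Borel--Cantelli lemmas, up to a null event $K$ is visited infinitely often exactly when $\sum_k\varphi(u(S_k))=\infty$, that is, when $\sum_nY_n=\infty$. With $W=W_{2^n}$,
\begin{equation}\label{Y}
\frac1{3\cdot4^n}\sum_{k\in I_n}W(S_k)\leq Y_n\leq\one\Big\{\max_{k\in I_n}W(S_k)=1\Big\}+\frac1{4^n}\sum_{k\in I_n}W(S_k).
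\end{equation}
By \eqref{excW}, $e^{-Ck/4^n}W(S_k)$ is a supermartingale. Together with the maximal inequality and $W_{2^{n+1}}\leq4W$, this gives $e_{n+1}\preceq\E Y_n\preceq e_n$. The convergent case follows.

Let $m>n$. Cut the first $4^m$ steps into $N=4^{m-n-1}$ blocks of length $4^{n+1}$, and let $Z_i$ be the conditional expectation of $Y_m-\E Y_m$ given the $i$-th block. The $Z_i$ are the projections of $Y_m-\E Y_m$ on mutually orthogonal subspaces of $L^2$. They have the same norm, because permuting the blocks does not change $Y_m$. Hence $N\E Z_1^2\leq\operatorname{Var}Y_m\leq\E Y_m$. Since $Y_n$ depends only on the first block,
$$
\operatorname{Cov}(Y_n,Y_m)=\E(Y_nZ_1)\leq2^{-(m-n-1)}\sqrt{\E Y_n\,\E Y_m}.
$$
Thus $\operatorname{Var}(\sum_{n\leq M}Y_n)\preceq\sum_{n\leq M}\E Y_n$. If $\sum_n\E Y_n=\infty$, Chebyshev's inequality shows that $\sum_nY_n=\infty$ almost surely.
\end{proof}

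\begin{prop}\label{crit}
A set $K$ is branching recurrent if and only if $\sum_nb_K(2^n)=\infty$.
\end{prop}
\begin{proof}
By the central limit theorem, $e_n\succeq b_K(2^n)$ for large $n$. For the other direction, first discard the event that one of the first $4^n$ steps is longer than $\eps2^n$. Then use \eqref{up} on $\Ball(2^n)$, and use Lemma \ref{small} with $r=2^m$ on $\Ball(2^m)\setminus\Ball(2^{m-1})$ for $m>n$. Since $W_{2^n}\leq W_{2^m}$, \eqref{avg} gives
$$
e_n\preceq4^n\PP(|X|>\eps2^n)+\sum_{m\geq n}2^{-(m-n)d}\,b_K(2^m).
$$
The first term is summable because $\E|X|^2<\infty$.
\end{proof}

\begin{remark}\label{rev}
If $\sum_nb_K(2^n)=\infty$, then $K$ is also visited infinitely often when the steps of the backbone are reversed, as they are for the invariant trees of \cite{LL16,A26}. Indeed, the left inequality in \eqref{Y} and the central limit theorem still give $\E Y_n\succeq b_K(2^n)$ for large $n$, and the covariance bound is unchanged.
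\end{remark}

\section{Lower bounds for the visiting probability.}
In this section $d\geq3$. For $1\leq n\leq\infty$ let $G_n=\sum_k(1-4^{-n})^kP^k$, so that $G_\infty=G$.

\begin{lemma}\label{sub}
Let $\nu\geq0$ have finite support and total mass $m$, and let $v=G_n\nu$.

\textup{(a)} If $v\leq u$ on the support of $\nu$, then $(v-u)^+\leq G_n[\psi(v)]$. If in addition $n=\infty$ and $A$ is finite, then $\BCap(A)\geq m-\sum_x\psi(v(x))$.

\textup{(b)} If $\nu\preceq m2^{-id}$ for an integer $i\in[0,n]$, then $v\preceq m2^{-i(d-2)}$ and $\sum_x\psi(v(x))\preceq m\,\Phi_i^n(m)$.
\end{lemma}
\begin{proof}
(a) Let $Q=(1-4^{-n})P$ and $D=(v-u)^+$. At a point where $D>0$ we have $\nu=0$, so $v=Qv$ and
$$
u\geq F(Q(u\wedge v))\geq Q(u\wedge v)-\psi(v).
$$
Hence $D\leq QD+\psi(v)$ everywhere. Iterate, and note that $Q^kD\leq Q^kv\to0$. The second claim follows from $u\geq G\nu-G[\psi(v)]$ and \eqref{mass}.

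(b) Split the series $v=\sum_kQ^k\nu$ as $\sum_{j=i}^nv_j$. Here $v_i$ contains the terms $k<4^i$, and $v_j$ contains the terms $4^{j-1}\leq k<4^j$ for $j>i$. If $n<\infty$, the terms $k\geq4^n$ are added to $v_n$. By \eqref{up} and the assumption on $\nu$,
\begin{equation}\label{blocks}
\|v_j\|_1\preceq m4^j,\qquad\|v_j\|_\infty\preceq m2^{-j(d-2)}.
\end{equation}
So $\bar v_j=\sum_{l\geq j}v_l\preceq m2^{-j(d-2)}$. By \eqref{conc}, $\psi(s+t)-\psi(t)\leq2s\varphi(s+t)$. Telescoping gives $\psi(v)\leq2\sum_jv_j\varphi(\bar v_j)$, and we sum over $\Z^d$.
\end{proof}

\begin{lemma}\label{level}
Assume \eqref{T}. Then $\BCap(A)\succeq1$ for nonempty finite $A$. Moreover, there are $\delta_1,C_1>0$ such that, if $A$ is finite and $\Phi_n^\infty(\BCap(A))\leq\delta_1$, then fewer than $|\Ball(2^n)|$ points satisfy $u>C_1\BCap(A)2^{-n(d-2)}$. In particular,
\begin{equation}\label{bup}
b_A(2^n)\preceq4^n\varphi\big(\BCap(A)2^{-n(d-2)}\big).
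\end{equation}
\end{lemma}
\begin{proof}
We may assume $A\neq\emptyset$. Take $\nu=m\one_{\{a\}}$ with $a\in A$ and $m\leq1/g(0)$. Lemma \ref{sub} gives $\BCap(A)\geq m(1-C\Phi_0^\infty(m))$. By \eqref{T2} and dominated convergence, $\Phi_0^\infty(m)\to0$ as $m\to0$. This proves the first claim.

Suppose that the second claim fails. Spread the mass $m=3\BCap(A)$ uniformly over $|\Ball(2^n)|$ of the points in question, and call the result $\nu$. If $C_1$ is large, Lemma \ref{sub}(b) gives $G\nu\leq u$ at these points. Hence $\BCap(A)\geq m(1-3C\delta_1)$, which is false for small $\delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}\textup{(a)}]
Under \eqref{T}, a finite set satisfies \eqref{bup} for all large $n$. It is branching transient by \eqref{T2} and Proposition \ref{crit}.

Suppose that \eqref{T} fails. If $d\leq2$, the backbone itself is recurrent, so let $d\geq3$. By \eqref{comp} and translation invariance, it suffices to prove $\sum_nb_A(2^n)=\infty$ for $A=\{0\}$. Fix a small $\delta\in(0,1)$. For large $n$, let $m_n$ be the least solution of $\Phi_0^n(m_n)=\delta$. By \eqref{T2}, $m_n$ exists and decreases to $0$.

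Let $v=G_n(m_n\one_{\{0\}})$. For large $n$ we have $v(0)\leq1=u(0)$, so Lemma \ref{sub} gives $\sum_x(v-u)^+\preceq\delta4^nm_n$. By \eqref{low}, $v\geq t:=cm_n2^{-n(d-2)}$ on $\Ball(2^n)$ for some $c\in(0,1)$. On this ball $u\wedge t\geq t-(v-u)^+$. So if $\delta$ is small enough, the average of $u\wedge t$ over $\Ball(2^n)$ is at least $t/2$. Since $4^n\varphi(t)\leq\delta$, \eqref{wh} gives
$$
b_A(2^n)\succeq4^n\varphi(m_n2^{-n(d-2)}).
$$
As $m_j\geq m_n$ for $j\leq n$, we get $\sum_{j=i}^nb_A(2^j)\succeq\delta-\Phi_0^{i-1}(m_n)$ for all large $i$. Letting $n\to\infty$ shows that the tails of the series do not tend to zero.
\end{proof}

\section{Upper bounds for the visiting probability.}
In this section we assume $d\geq3$ and \eqref{W}. The effect of long jumps is measured by
$$
J_r(x)=\sum_{|y|\leq r}g(y)\sum_{|z|>\eps r}\theta(z)\,u(x+y+z).
$$
By \eqref{gsum},
\begin{equation}\label{J}
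J_r\preceq\tau(\eps r)\qquad(r\geq1).
\end{equation}

\begin{lemma}\label{mean}
If $r\geq1$ and $\Ball(x,r)\cap A=\emptyset$, then $u(x)\leq Cr^{-d}\sum_{\Ball(x,r)}u+J_r(x)$.
\end{lemma}
\begin{proof}
Take $x=0$. Let $Q$ and $Q^*$ be the operators $P$ and $P^*$ restricted to jumps of length at most $\eps r$. Let $g'\leq g$ be the Green function of the walk killed at its first longer jump, so that $Q^*g'=g'-\one_{\{0\}}$. Using Lemma \ref{small} for $k\leq r^2$ and \eqref{up} for $k>r^2$, we get $g'(y)\leq C_2r^{2-d}$ for $|y|\geq r/4$. Let
$$
H(y)=16C_2r^{-d}\big((3r/4-|y|)^+\big)^2.
$$
The squared distance to a set, minus $|y|^2$, is a concave function on $\R^d$. Since $X$ is centered, it follows that $P^*H\leq H+Cr^{-d}$.

Put $\zeta=g'$ on $\{|y|<r/4\}$ and $\zeta=g'\wedge H$ elsewhere. Then $\zeta=g'$ on $\Ball(r/2)$ and $\zeta=0$ outside $\Ball(3r/4)$. Where $\zeta=g'$, we have $Q^*\zeta\leq Q^*g'=\zeta-\one_{\{0\}}$. At any other point $y$ we have $|y|>r/2$ and $\zeta(y)=H(y)$, so $Q^*\zeta(y)\leq P^*H(y)\leq\zeta(y)+Cr^{-d}$. Since $Q^*\zeta$ vanishes outside $\Ball(r)$,
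$$
\one_{\{0\}}\leq\zeta-Q^*\zeta+Cr^{-d}\one_{\Ball(r)}.
$$
Multiply by $u$ and sum. As $u\leq Pu$ on $\Ball(r)$,
\[
\sum u(\zeta-Q^*\zeta)=\sum\zeta(u-Qu)\leq\sum\zeta(Pu-Qu)\leq J_r(0).\qedhere
\]
\end{proof}

To combine this lemma with \eqref{wh}, we need a bound of Keller--Osserman type. The following conditional form holds with no regularity of $\varphi$. Its proof is given in Section 7.

\begin{prop}\label{KO}
There are $\delta,C>0$ such that, if $R\geq1$, $\Ball(x,R)\cap A=\emptyset$ and $b_A(x,R)\leq\delta$, then $R^2\varphi(u(x))\leq C$.
\end{prop}

\begin{lemma}\label{two}
There is $\delta_2\in(0,1)$ with the following property. Let $R\geq8$, $A\subseteq\Ball(R)$ and $b_A(R)\leq\delta_2$, and write $a=\min_{\Ball(R)}u$. Then
\begin{equation}\label{flux}
\BCap(A)\leq CR^{d-2}a+\PP(|X|>R)\sum_{\Ball(2R)}u.
\end{equation}
If also $A\cap\Ball(R/2)=\emptyset$, then
\begin{equation}\label{harn}
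u\leq Ca+J_{R/8}\qquad\text{on }\Ball(R/8).
\end{equation}
\end{lemma}
\begin{proof}
Let $D=\{x\in\Ball(4R):\Ball(x,R/8)\cap A=\emptyset\}$. If $\delta_2$ is small, \eqref{comp} and Proposition \ref{KO} give $R^2\varphi(u)\preceq1$ on $D$. Applying \eqref{wh} in $\Ball(4R)$ with $t=\max_Du$, we get $\sum_Du\preceq R^da$. If $A\cap\Ball(R/2)=\emptyset$, then $\Ball(R/4)\subseteq D$, and \eqref{harn} follows from Lemma \ref{mean}.

For \eqref{flux}, take a smooth $\chi:\R^d\to[0,1]$ with $\chi(x)=1$ for $|x|\leq3R$, $\chi(x)=0$ for $|x|\geq4R$, and $|\nabla^2\chi|\preceq R^{-2}$. Since $\kappa=u-Pu\leq0$ off $A$, \eqref{def} gives
$$
\BCap(A)\leq\sum\kappa\chi=\sum u(\chi-P^*\chi).
$$
The function $\chi-P^*\chi$ is at most $\PP(|X|>R)$ on $\Ball(2R)$, at most $CR^{-2}$ on $\Ball(4R)\setminus\Ball(2R)\subseteq D$, and nonpositive elsewhere.
\end{proof}

\section{Proof of Wiener's Test.}
We prove Theorems \ref{MT}(b) and \ref{MT2}(a) together. Conditions \eqref{T} and \eqref{W} hold in both. We call the setting of Theorem \ref{MT2} the \emph{stable case}, and there we write $\gamma=\alpha-1$. Since $(\beta-2)\gamma=2$, in that case
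\begin{equation}\label{power}
r^2\varphi(s)\asymp\min\{r^2,(r^{\beta-2}s)^\gamma\}\qquad(r,s>0).
\end{equation}

\begin{lemma}\label{rearr}
In the stable case, let $A$ be finite and nonempty, and define $r$ by $r^{d-\beta}=\BCap(A)$. If $j\geq0$ and $v\geq0$ satisfies $\|v\|_1\preceq4^j$ and $\|v\|_\infty\preceq2^{-j(d-2)}$, then
$$
\sum_xv(x)u(x)\preceq\min\big\{4^j,\ r^d2^{-j(d-2)}+r^{d-\beta}2^{-j(d-4)}\big\}.
$$
\end{lemma}
\begin{proof}
The first bound holds because $u\leq1$. Let $u_1\geq u_2\geq\cdots$ be the values of $u$ in decreasing order. By \eqref{power}, $\Phi_n^\infty(r^{d-\beta})\preceq(r2^{-n})^{(d-\beta)\gamma}$. So Lemma \ref{level} gives $r\succeq1$, and $u_l\preceq r^{d-\beta}l^{-(d-2)/d}$ for $l\geq Cr^d$. Hence $u_1+\dots+u_l\preceq r^d+r^{d-\beta}l^{2/d}$ for all $l$. Taking $l=2^{jd}$,
\[
\sum vu\leq\|v\|_\infty(u_1+\dots+u_l)+\|v\|_1u_l\preceq2^{-j(d-2)}(u_1+\dots+u_l).\qedhere
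\]
\end{proof}

Let $\mathsf c_n=\BCap(K\cap\Ball(2^n))$ and $w_n=4^n\varphi(\mathsf c_n2^{-n(d-2)})$. In the stable case, $\sum w_n$ converges if and only if $\sum(\mathsf c_n2^{-n(d-\beta)})^\gamma$ does, by \eqref{power}. Since $\gamma\leq1$ and
$$
\BCap(K_{n-1})\leq\mathsf c_n\leq1+\sum_{j=0}^n\BCap(K_j),
$$
this is equivalent to the convergence of the series in \eqref{test2}. By Proposition \ref{crit}, both theorems therefore reduce to
$$
\sum_nb_K(2^n)<\infty\iff\sum_nw_n<\infty.
$$

\subsection{Transience implies convergence.}
Assume $\sum_nb_K(2^n)<\infty$. Let $R=2^n$ with $n$ so large that $b_K(R)\leq\delta_2$. Then \eqref{flux} applies to every $A\subseteq K\cap\Ball(R)$, and $R^2\varphi(a)=b_A(R)\leq b_K(R)$.

Under \eqref{S}, take $A=K\cap\Ball(R)$. We get $\mathsf c_nR^{2-d}\preceq a+\tau(R)$. Hence $w_n\preceq b_K(2^n)+4^n\varphi(\tau(2^n))$, which is summable.

In the stable case, apply Lemma \ref{rearr} to $v=R^{2-d}\one_{\Ball(2R)}$. It bounds the last term of \eqref{flux} by
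$$
CR^{-\beta}(r^d+r^{d-\beta}R^2)=C\big((r/R)^\beta+R^{2-\beta}\big)\BCap(A).
$$
This is at most $\BCap(A)/2$ if $R$ is large and $r\leq\eta R$, where $\eta>0$ is a small constant. Let $A$ be a maximal subset of $K\cap\Ball(R)$ with $\BCap(A)\leq(\eta R)^{d-\beta}$. Adding a point raises the capacity by at most one, so $\BCap(A)\succeq\min\{\mathsf c_n,R^{d-\beta}\}$. Now \eqref{flux} gives $a\succeq R^{2-d}\BCap(A)$. Thus $b_K(2^n)\succeq\min\{w_n,1\}$, and $\sum w_n<\infty$.

\subsection{Convergence implies transience.}
Assume $\sum_nw_n<\infty$. Then $\Phi_m^\infty(\mathsf c_m)\leq\sum_{j\geq m}w_j\to0$. By \eqref{bup}, for all large $m$,
\begin{equation}\label{inner}
b_A(2^m)\leq Cw_m\leq\delta_2\qquad\text{for every }A\subseteq K\cap\Ball(2^m).
\end{equation}
Let $A_m=K\cap\Ball(2^m)\setminus\Ball(2^{m-1})$. By \eqref{avg}, $b_K(2^n)\preceq w_n+\sum_{m>n}b_{A_m}(2^n)$ for large $n$. So it is enough to show that $\sum_{n<m}b_{A_m}(2^n)$ is summable in $m$.

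Fix a large $m$ with $A_m\neq\emptyset$, and let $R=2^m$ and $u=\pS_{A_m}$. For $m-3<n<m$, \eqref{comp} and \eqref{inner} give $b_{A_m}(2^n)\preceq w_m$. For $n\leq m-3$, \eqref{harn} and \eqref{inner} give
$$
b_{A_m}(2^n)\preceq4^{n-m}w_m+4^n\varphi(t_n),\qquad\text{where }t_n=\min_{\Ball(2^n)}J_{R/8}.
$$
It remains to check that $E_m=\sum_{n=0}^m4^n\varphi(t_n)$ is summable. Under \eqref{S} this is immediate, since $E_m\preceq4^m\varphi(\tau(\eps2^{m-3}))$ by \eqref{J}.

In the stable case, let $r^{d-\beta}=\BCap(A_m)$, $\rho_m=r/R$ and $\lambda_m=R^\beta\PP(|X|>\eps R/8)$. Then
\begin{equation}\label{known}
(\lambda_m)\in\ell^q,\qquad\sum_m\rho_m^{(d-\beta)\gamma}<\infty.
\end{equation}
Let $\nu$ be the uniform probability on $\Ball(2^n)$. Bounding the minimum by the average,
$$
t_n\leq\sum_{|z|>\eps R/8}\theta(z)\sum_y(g*\nu)(y)\,u(y+z).
$$
As in \eqref{blocks}, $g*\nu=\sum_{j\geq n}v_j$ with $\|v_j\|_1\preceq4^j$ and $\|v_j\|_\infty\preceq2^{-j(d-2)}$. Apply Lemma \ref{rearr} to the translates of each $v_j$ and sum over $j$, using $r\succeq1$ and $d>\beta\geq4$. With $s=2^n$, we obtain
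$$
s^{\beta-2}t_n\preceq\lambda_mR^{-\beta}\cdot
\begin{cases}
s^{\beta-2}r^2&\text{if }s\leq r,\\
r^\beta(r/s)^{d-\beta}+s^{2-\beta}\cdot r^{d-\beta}s^{2\beta-d}&\text{if }s>r.
\end{cases}
$$
The factor $r^{d-\beta}s^{2\beta-d}$ is monotone in $s$, so on $[r,R]$ it is at most $r^\beta+R^\beta\rho_m^{d-\beta}$. By \eqref{power}, summing three geometric series gives
$$
E_m\preceq(\lambda_m\rho_m^\beta)^\gamma+(\lambda_m\rho_m^{d-\beta})^\gamma.
$$
By \eqref{known} the second term is summable, and so is the first if $d\leq2\beta$. If $d>2\beta$, H\"older's inequality gives
$$
\sum_m(\lambda_m\rho_m^\beta)^\gamma\leq\Big(\sum_m\lambda_m^q\Big)^{\frac{d-2\beta}{d-\beta}}\Big(\sum_m\rho_m^{(d-\beta)\gamma}\Big)^{\frac{\beta}{d-\beta}}<\infty.
$$
This proves Theorems \ref{MT}(b) and \ref{MT2}(a).\qed

\section{Proof of Proposition \ref{KO}.}
For $s\in(0,1]$ let $\ell(s)=\varphi(s)^{-1/2}\geq1$. Starting from a point where $u$ is too large, we follow a chain of points along which $u$ grows, in the spirit of the doubling lemma of \cite{PQS07}. We then go back along the chain and spread a lower bound over a ball with radius of order $R$. We need three facts.

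\smallskip
\emph{Spreading.} There is $c_1\in(0,1/2]$ with the following property. If $\rho\geq\ell(s)/2$ and $u\geq t$ on $\Ball(y,\rho)$, then $u\geq c_1(s\wedge t)$ on $\Ball(y,\rho+\ell(s)/2)$.

Indeed, for $z$ in the larger ball, $\Ball(z,3d\ell(s))$ contains at least $c\ell(s)^d$ points of the smaller one, and we apply \eqref{wh} to $u\wedge s$.

\smallskip
Put $L=1/c_1$. Let $\Lambda\geq1$ and $r=\Lambda\ell(s)$. By \eqref{W}, both $\varphi(\tau(r/2))$ and $\varphi(\tau(\eps r))$ are at most $C\Lambda^{-2}\varphi(s)$. Also $\varphi(\eta s)\geq\eta\varphi(s)$ for $\eta\leq1$. So $\tau(r/2)/s$ and $\tau(\eps r)/s$ tend to $0$ as $\Lambda\to\infty$, uniformly in $s$. Recalling \eqref{J}, we fix $\Lambda$ such that, for all $s$,
\begin{equation}\label{Lam}
\Lambda^2>4L\,\E|X|^2+4,\qquad\tau(r/2)\leq s,\qquad J_r\leq s/2.
\end{equation}
In the next two facts, $s=u(y)>0$, $r=\Lambda\ell(s)$ and $\Ball(y,r)\cap A=\emptyset$, and $s'$ is the maximum of $u$ on $\Ball(y,r)$.

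\smallskip
\emph{Growth.} We have $s'\geq Ls$.

Suppose not. Let $\omega(z)=4Ls|z-y|^2/r^2$, and let $y'$ maximize $u-\omega$ over $\Ball(y,r)$. The maximum is at least $s$, so $u(y')\geq s$ and $|y'-y|\leq r/2$. A jump from $y'$ of length at most $r/2$ does not increase $u-\omega$, and a longer jump increases it by at most $1$. By \eqref{eq},
$$
\frac{\Lambda^2s}{r^2}=\psi(s)\leq\psi(Pu(y'))=Pu(y')-u(y')\leq\frac{4Ls\,\E|X|^2+4\tau(r/2)}{r^2}.
$$
This contradicts \eqref{Lam}.

\smallskip
\emph{Harnack inequality.} There is $c_2\in(0,c_1]$ such that, if $\ell(s')\geq\ell(s)/2$, then $u\geq c_2s$ on $\Ball(y,r)$.

Indeed, Lemma \ref{mean} and \eqref{Lam} give $s\preceq r^{-d}\sum_{\Ball(y,r)}u$. Since $r^2\varphi(s')\leq4\Lambda^2$, we can apply \eqref{wh} with $t=s'$.

\smallskip
Now let $\Ball(x,R)\cap A=\emptyset$ and suppose that $R^2\varphi(u(x))\geq64\Lambda^2$. It suffices to show that $b_A(x,R)\succeq1$.

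Set $x_0=x$. Given $x_i$, write $s_i=u(x_i)$ and $\ell_i=\ell(s_i)$, and let $x_{i+1}$ maximize $u$ over $\Ball(x_i,\Lambda\ell_i)$. The $\ell_i$ are nonincreasing and $\Lambda\ell_0\leq R/8$. Let $N$ be the first index with $\Lambda\sum_{i<N}\ell_i\geq R/2$. For $i<N$ the ball $\Ball(x_i,\Lambda\ell_i)$ lies in $\Ball(x,R)$, so $s_{i+1}\geq Ls_i$. Since $u\leq1$, $N$ is finite.

Call $i<N$ \emph{good} if $\ell_{i+1}\geq\ell_i/2$. The sum of $\ell_i$ over the other indices is at most $2\ell_0\leq R/(4\Lambda)$. Hence the radii
$$
\rho_i=\frac12\sum_{i\leq j<N,\ j\text{ good}}\ell_j
$$
satisfy $\ell_0\leq R/(8\Lambda)\leq\rho_0\leq R$. We claim that for each $i\leq N$ there is $y_i\in\{x_i,\dots,x_N\}$ such that $u\geq c_2s_i$ on $\Ball(y_i,\rho_i)$.

For $i=N$ take $y_N=x_N$. Suppose that the claim holds for $i+1$. If $i$ is not good, take $y_i=y_{i+1}$. If $i$ is good and $\rho_{i+1}\leq\ell_i/2$, then $\rho_i\leq\ell_i$, and $y_i=x_i$ works by the Harnack inequality. If $i$ is good and $\rho_{i+1}>\ell_i/2$, take $y_i=y_{i+1}$. Spreading then gives $u\geq c_1\min\{s_i,c_2Ls_i\}=c_2s_i$ on $\Ball(y_i,\rho_i)$. This proves the claim.

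For $i=0$ we get $b_A(y_0,\rho_0)\geq\min\{1,\ell_0^2\varphi(c_2s_0)\}\geq c_2$. By \eqref{comp}, $b_A(x,R)\succeq1$.\qed

\section{Proof of Theorem \ref{MT3}.}
Assume \eqref{T} and \eqref{D}. Put $\beta=2+2/\gamma$, $p=\beta+1$, $\Psi(s)=s\bphi(s)$ and $\cN(t)=t\bphi^{-1}(t)$. By \eqref{D},
\begin{equation}\label{N}
\Lambda^2\cN(t)\leq\cN(\Lambda t)\preceq\Lambda^{\beta/2}\cN(t)\qquad(\Lambda\geq1).
\end{equation}
The functions $\Psi$ and $\cN$ are doubling, and they are comparable to the convex functions $\int_0^s\bphi$ and $\int_0^t\bphi^{-1}$. By Jensen's inequality, for $f\geq0$ and $0\leq\omega\in\ell^1$,
\begin{equation}\label{jensen}
\sum\Psi(\omega*f)\leq C(\omega)\sum\Psi(f),\qquad\sum\cN(\omega*f)\leq C(\omega)\sum\cN(f).
\end{equation}
Let $Mf$ be the Hardy--Littlewood maximal function on $\Z^d$. The weak $(1,1)$ inequality and \eqref{N} give
\begin{equation}\label{max}
\sum\cN(Mf)\preceq\sum_{j\in\Z}\cN(2^j)\,2^{-j}\sum_{x:f(x)>2^{j-1}}f(x)\preceq\sum\cN(f).
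\end{equation}

The first lemma adapts the method of Baras and Pierre \cite{BP84}. It does not use \eqref{W}.

\begin{lemma}\label{BP}
Let $A$ be finite, and let $0\leq H\in\ell^2$ satisfy $H\geq1$ on $A$. Put $D(x,z)=|\sqrt{H(x-z)}-\sqrt{H(x)}|$ and $U=|H-P^*H|+\E D(\cdot,X)^2$. Then
$$
\BCap(A)\preceq\sum_x\cN(U(x))+\sum_x\E\min\{1,D(x,X)\}^p.
$$
\end{lemma}
\begin{proof}
Let $\Theta(a)=((1-a)^+)^p$, $\eta=(1-H)^+$ and $\zeta=\Theta(H)=\eta^p$. Then $1-\zeta\in\ell^2$. Also $u\leq G\one_A\in\ell^2$, by \eqref{up} and $d\geq5$. Since $\zeta=0$ on $A$ and $\kappa\leq-\psi(u)$ off $A$, \eqref{def} gives
\begin{equation}\label{ibp}
\BCap(A)+\sum\psi(u)\eta^p\leq\sum\kappa(1-\zeta)=\sum u(P^*\zeta-\zeta).
\end{equation}
For $a,b\geq0$ and $D=|\sqrt a-\sqrt b|$, we have
$$
\Theta(b)-\Theta(a)-\Theta'(a)(b-a)\preceq((1-a)^+)^{p-2}D^2+\min\{1,D\}^p.
$$
For $a\geq1$ this holds because $(1-b)^+\leq\min\{1,2D\}$. For $a<1$ and $b\leq4$ it follows from Taylor's formula and $|b-a|\leq3D\leq6$. For $a<1$ and $b>4$, the left side is at most $p(1-a)^{p-1}b$, and $b\leq4D^2$. Consequently
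$$
P^*\zeta-\zeta\leq C_3\eta^{p-2}U+C\,\E\min\{1,D(\cdot,X)\}^p.
$$
In view of \eqref{ibp}, it remains to check that $C_3u\eta^{p-2}U\leq\psi(u)\eta^p+C\cN(U)$. This is clear if $\eta=0$ or $C_3U\leq\eta^2\varphi(u)$. Otherwise \eqref{D} gives $u\preceq\eta^{-2/\gamma}\bphi^{-1}(U)$, and we use $p-2\geq2/\gamma$.
\end{proof}

From now on assume \eqref{W} too. As $\tau$ is bounded, \eqref{W} gives $\PP(|X|>s)\preceq\cN(s^{-2})$ for all $s>0$. By \eqref{N}, we get $\E|X|^3<\infty$ and
\begin{equation}\label{trunc}
\E\min\{1,|X|/r\}^p\preceq r^{-p}\int_0^rs^{p-1}\cN(s^{-2})\,ds\preceq\cN(r^{-2})\qquad(r>0).
\end{equation}
The Green function need not be of order $|x|^{2-d}$, so we use a substitute. Let $\Sigma$ be the covariance matrix of $\theta$, and let $h(x)=(1+x\cdot\Sigma^{-1}x)^{1-d/2}\asymp(1+|x|)^{2-d}$.

\begin{lemma}\label{kernel}
The function $\sigma=h-Ph$ is summable, and there is $0\leq\omega\in\ell^1$ such that $G\nu\leq\omega*h*\nu$ for all $\nu\geq0$.
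\end{lemma}
\begin{proof}
We have $|\operatorname{tr}(\Sigma\nabla^2h)|\preceq(1+|x|)^{-d-2}$ and $|\nabla^3h|\preceq(1+|x|)^{-d-1}$. Taylor's formula gives $\|\sigma\|_1\preceq1+\E|X|^3$. Since $P^kh\to0$, we have $h=G\sigma$. By \eqref{mass} and \eqref{gsum}, $s:=\sum\sigma>0$.

Let $\check g=G\one_{\{0\}}$, so that $G\nu=\check g*\nu$, and let $\pi=\bar P^N\one_{\{0\}}$. By the local central limit theorem, $\|\pi(\cdot-y)-\pi\|_1\to0$ as $N\to\infty$, for each $y$. So we can fix $N$ such that $\omega_1=\pi-s^{-1}\pi*\sigma$ satisfies $\|\omega_1\|_1\leq1/2$. With $\omega_0=\frac12\sum_{k<N}\bar P^k\one_{\{0\}}$,
$$
\check g=\omega_0+\pi*\check g=\omega_0+s^{-1}\pi*h+\omega_1*\check g\leq(\omega_0+s^{-1}\pi)*h+|\omega_1|*\check g.
$$
Since $\check g$ is bounded, iterating this inequality proves the lemma.
\end{proof}

\subsection{The upper bound.}
Let $f$ be admissible for $\Capa_{\bphi}(A)$. After truncating $f$ and multiplying it by a constant, we may assume that it has finite support and that $H=h*f\geq1$ on $A$. Then $H\in\ell^2$. Let $h_1(x)=(1+|x|)^{1-d}$, so that $|h(x)-h(y)|\preceq|x-y|(h_1(x)+h_1(y))$. Splitting the convolution according to whether $1+|y|\leq\rho$ gives $h_1*f\preceq\rho Mf+H/\rho$ for all $\rho>0$. Hence $h_1*f\preceq\sqrt{H\cdot Mf}$, which is Hedberg's inequality \cite[Chapter 3]{AH96}. Therefore
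$$
D(x,z)=\frac{|H(x-z)-H(x)|}{\sqrt{H(x-z)}+\sqrt{H(x)}}\preceq|z|\Big(\sqrt{Mf(x)}+\sqrt{Mf(x-z)}\Big).
$$
Moreover $H-P^*H=\sigma(-\,\cdot)*f$. So $U$ is bounded by the convolution of $Mf$ with a fixed summable kernel. By \eqref{jensen} and \eqref{trunc}, both sums in Lemma \ref{BP} are $\preceq\sum\cN(Mf)$. Now \eqref{max} gives $\BCap(A)\preceq\Capa_{\bphi}(A)$.

\subsection{The lower bound.}
By \eqref{T2}, $\sum\Psi(h)<\infty$. So the function
$$
\nu\mapsto\nu(A)-\sum_x\int_0^{h*\nu(x)}\bphi(s)\,ds
$$
is finite and continuously differentiable on $[0,\infty)^A$, and it tends to $-\infty$ at infinity. Let $\nu$ be a maximizer and $f=\bphi(h*\nu)$. Then $h*f\geq1$ on $A$, with equality where $\nu>0$. Thus
$$
\Capa_{\bphi}(A)\preceq\sum\cN(f)=\sum\Psi(h*\nu)=\sum\nu\cdot(h*f)=\nu(A).
$$
By Lemma \ref{kernel} and \eqref{jensen}, $\sum\Psi(G\nu)\preceq\nu(A)$. Since $\nu\leq G\nu$, this gives $\sum\nu\,\bphi(G\nu)\preceq\nu(A)$. Hence, for a large constant $C_4\geq1$, the set $A'=\{a\in A:G\nu(a)\leq C_4\}$ has $\nu(A')\geq\nu(A)/2$. For $\lambda\leq1/C_4$, Lemma \ref{sub}(a) applies to $\lambda\nu\one_{A'}$. Together with \eqref{D} it yields
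$$
\BCap(A)\geq(\lambda/2-C\lambda^{1+\gamma})\,\nu(A).
$$
Choosing $\lambda$ small completes the proof.\qed

\section{Sharpness of the tail condition.}
We prove Theorem \ref{MT2}(b). The set $K$ will be a union of balls, each of which can be reached from a ball around the origin in one long jump. Let $\gamma=\alpha-1$, $\bphi(s)=s^\gamma$ and $p=\beta+1$. Put $\lambda_n=2^{n\beta}\theta_0(2^n\leq|x|<2^{n+1})$. Since $2^{n\beta}\theta_0(|x|>2^n)\leq\sum_{j\geq n}2^{-(j-n)\beta}\lambda_j$, we have $(\lambda_n)\notin\ell^q$.

\subsection{The construction.}
We choose an infinite set $I$ of positive integers, and masses $m_n\leq\lambda_n2^{-n\beta}$ and radii $r_n\in[1,2^{n-1}]$ for $n\in I$. Let $z_n=(2^n,0,\dots,0)$. The law $\theta$ gives mass $m_n/2$ to each of $\pm z_n$ and spreads the remaining mass uniformly over the unit vectors. Its tail is then at most that of $\theta_0$. We require:
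\begin{itemize}
\item[(i)] $\sum m_n\leq1/2$, $\sum4^nm_n<\infty$, and $r_{n'}\geq\sqrt2\,r_n$ for $n'>n$;
\item[(ii)] $m_nr_n^\beta\leq1$ and $\sum(m_nr_n^\beta)^\gamma=\infty$;
\item[(iii)] $\sum(r_n2^{-n})^{(d-\beta)\gamma}<\infty$;
\item[(iv)] $\E\min\{1,|X|/r_n\}^p\preceq r_n^{-\beta}$.
\end{itemize}

Suppose first that $(\lambda_n)$ is unbounded. Starting from $n_0=0$, choose $n_i$ with $\lambda_{n_i}\geq2^{i\beta}$ and so large that $r_{n_i}:=2^{n_i-i}\geq4^i2^{pn_{i-1}}$. Let $I=\{n_i:i\geq1\}$ and $m_n=r_n^{-\beta}$. Then $4^{n_i}m_{n_i}\leq4^{-i}$, and (i)--(iii) hold. For (iv) with $n=n_i$, the jumps of length at most $2^{n_{i-1}}$ contribute at most $(2^{n_{i-1}}/r_n)^p\leq r_n^{-\beta}$. The other jumps have total probability at most $2r_n^{-\beta}$.

Suppose now that $(\lambda_n)$ is bounded, so that $d>2\beta$. By the converse of H\"older's inequality, there are $\rho_n\geq0$ with $\sum\rho_n^{(d-\beta)\gamma}<\infty$ and $\sum(\lambda_n\rho_n^\beta)^\gamma=\infty$. Replace $\rho_n$ by $\max_{j\leq n}2^{-(n-j)/2}\rho_j$, which keeps both properties. Let $r_n=2^n\rho_n$ and $m_n=\lambda_n2^{-n\beta}$, and let $I$ consist of all sufficiently large $n$. Then (i)--(iii) hold, and (iv) follows from $\PP(|X|>r)\preceq r^{-\beta}$.

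In both cases we set $K=\bigcup_{n\in I}\Ball(z_n,r_n)$.

\subsection{The series converges.}
Let $r=r_n$. Apply Lemma \ref{BP} to $A=\Ball(r)$ and $H=\chi(\cdot/r)^2$, where $\chi\geq0$ is a fixed smooth function with compact support that equals $1$ on the unit ball. By Taylor's formula, $\|U\|_\infty\preceq r^{-2}$ and $\|U\|_1\preceq r^{d-2}$. Also $\sum_xD(x,z)^p\preceq r^d\min\{1,|z|/r\}^p$. As $\cN(t)=t^{\beta/2}$, (iv) gives
$$
\BCap(\Ball(z_n,r_n))\preceq r_n^{d-\beta}.
$$
This ball lies in $\{2^{n-1}\leq|x|<2^{n+1}\}$. By subadditivity and (iii), the series in \eqref{test2} converges. It also converges with $\Capa_{\bphi}$ in place of $\BCap$, as one sees from the test functions $Cr_n^{-2}\one_{\Ball(z_n,r_n)}$.

\subsection{The set is branching recurrent.}
Fix $n\in I$ with $m_n>0$. Write $r=r_n$, $t=m_nr^2/2\leq1/2$, $u=\pS_K$, $w=u\wedge t$ and $N=\lfloor C_0r^2\rfloor+1\geq2r^2$. For $x\in\Ball(r)$ we have $u(x+z_n)=1$, so $Pu(x)-Pw(x)\geq m_n(1-t)/2\geq t/N$. By \eqref{exc},
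$$
w\geq(1-\varphi(t))\min\Big\{t,\ Pw+\frac tN\one_{\Ball(r)}\Big\}.
$$
Since $\frac tN\sum_{k<j}P^k\one_{\Ball(r)}\leq t$ for $j\leq N$, induction on $j$ gives
$$
w\geq(1-\varphi(t))^j\,\frac tN\sum_{k<j}P^k\one_{\Ball(r)}\qquad(0\leq j\leq N).
$$
Take $j=N$. We have $r^2\varphi(t)\asymp(m_nr^\beta)^\gamma\leq1$, so \eqref{low} gives $w\succeq t$ on $\Ball(r)$. Hence $b_K(r_n)\succeq(m_nr_n^\beta)^\gamma$. By (i), each interval $[2^j,2^{j+1})$ contains at most two of the $r_n$. So \eqref{comp} and (ii) give $\sum_jb_K(2^j)=\infty$, and $K$ is branching recurrent by Proposition \ref{crit}. This proves Theorem \ref{MT2}(b).

The last assertion of Corollary \ref{cor} follows by taking $\alpha=2$ and a law $\theta_0$ with $\theta_0(|x|>r)\asymp r^{-4}\log r$ for large $r$.\qed

\end{document}
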